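\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{impremark}{Important Remark}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\EE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}

\title{Optimal rates of propagation of chaos\\ in neural fields and weighted networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the speed of propagation of chaos in delayed networks of $N$ neurons divided into $P$ randomly located populations of arbitrary sizes. The mean square distance to the neural field is of order $1/P$, which shows that the speed $N^{-1/2}$ conjectured by Touboul can be exceeded. When the synaptic input acts in the noisy directions, the averaged law of $k$ neurons is at relative entropy of order $\min(k/P,k^2/P^2)$ from its limit. We also find the exact order for frozen locations. It follows from an entropy bound valid for every set of neurons and every interaction matrix with bounded row sums, which comes with a lower bound of the same form. For Lipschitz interactions and independent initial data, this sharpens the estimates of Lacker, Yeung and Zhou for non-exchangeable diffusions and answers one of their questions in the negative. The proof uses no hierarchy of marginals. It shows that a perturbation of the unobserved neurons can be hidden by a small change in the noise of the observed ones.
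\end{abstract}

\section*{Introduction}

Cortical neurons are noisy, are grouped in columns, and exchange signals with delays that depend on distance. Neural field equations \cite{WC,Amari} describe such a tissue by its average activity at each location. They rest on the idea that individual neurons are almost independent, which agrees with the weak correlations seen in recordings \cite{Ecker}. A real network is finite and its columns have unequal sizes. One therefore wants to know how far a given group of neurons is from independence, and how this depends on the wiring.

Touboul \cite{T} derived the neural field limit for a network of $P$ populations, of sizes $N_1,\dots,N_P$, placed at independent random locations. He bounded the mean square distance between a neuron and its limit by
\[
O\big(\mathrm e(N)+1/P\big),\qquad \mathrm e(N)=\frac1P\sum_{\gamma=1}^P\frac1{N_\gamma},
\]
and assumed $\mathrm e(N)\to0$. For equal populations this bound is at best $N^{-1/2}$, a speed which he conjectured to be optimal. Spatial limits were later obtained for singular spatial weights \cite{LS} and for monotone coefficients with delays and jumps \cite{MSSZ}. These works use the synchronous coupling \cite{Sz}.

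That coupling does not give the true distance between laws. Lacker \cite{L} proved that $k$ out of $N$ exchangeable diffusions are at relative entropy $O(k^2/N^2)$ from their limit; see \cite{AL} for interactions that are not pairwise. For a general interaction matrix $\xi$, the best estimates known to us are those of Lacker, Yeung and Zhou \cite{LYZ}, which underlie the fluctuation theorem of \cite{SY}. They are derived from a hierarchy of inequalities indexed by sets of particles, and are sharp for several maxima and averages when $k\max\xi_{ij}$ is bounded. They contain a factor $1+k\max\xi_{ij}$, the sharpest of them require bounded column sums, and they leave open the order of the entropy of a given set. Column sums are unbounded in a neural field with very unequal populations.

We will show that, for Lipschitz interactions, the entropy of any set $v$ of neurons is at most a constant times
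\[
\sum_{i,j\in v}G_{ij}^2+\sum_{i\in v}\beta_i^2,\qquad
G=e^{\theta\xi}e^{\theta\xi^\top}-I,\qquad \beta_i=\sum_j(e^{\theta\xi})_{ij}G_{jj},
\]
where $\theta$ is a constant (Theorem~\ref{thm:main}). The first sum measures correlations. The second measures a bias inherited from the neurons upstream. Only the row sums of $\xi$ need to be bounded, delays are allowed, and the initial data need only four moments. Up to the value of $\theta$, the bound is optimal for every $\xi$ and every $v$ for which it is at most one (Proposition~\ref{pr:lower}). For neural fields we obtain optimal rates for all population sizes and all sets of neurons: pathwise (Theorem~\ref{thm:path}), in law for frozen locations (Corollary~\ref{cor:quenched}), and in law after averaging over locations (Theorem~\ref{thm:avg}).

As in \cite{L,LYZ}, we start from the expression of the entropy through the conditional expectation of the drift given the observed neurons. We then estimate this conditional expectation directly. Removing a neuron to study the field acting on it is the idea of the cavity method \cite{MPV}. Integrating by parts through Girsanov's theorem goes back to Bismut \cite{Bis}. The form of our bound, and the resampling of the initial data, are inspired by Stein's method \cite{LNP,Ch}. Filtering and Malliavin calculus were combined in a different way in \cite{AH} for spin glass dynamics.

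Section~\ref{sec:setting} introduces the networks and their limits. Section~\ref{sec:analysis} analyzes the error in the synaptic input, and Section~\ref{sec:chaos} deduces the rates of propagation of chaos. In Section~\ref{sec:action} we prove the lower bounds and compare with \cite{LYZ}. Section~\ref{sec:disc} discusses what remains open, and the Appendix checks the assumptions on two neuron models.

\section{Mathematical setting}\label{sec:setting}

Fix a horizon $T>0$ and a maximal delay $\bar\tau$. Let $\cC=C([-\bar\tau,T],\R^d)$ and $|x|_t=\sup_{s\le t}|x_s|$. The $W^i$ are independent Brownian motions in $\R^{d'}$, independent of all other data, and $\zeta^i$ is the initial segment of neuron $i$ on $[-\bar\tau,0]$. All coefficients are jointly measurable.

Neuron $i\in\{1,\dots,N\}$ belongs to population $p(i)\in\{1,\dots,P\}$, and population $\gamma$ has $N_\gamma\ge1$ neurons. The locations $r_1,r_2,\dots$ are independent with law $\lambda$ on $\Gamma$. We write $\cE$ for the expectation over the locations, $\E$ for the expectation given the locations, and $\EE=\cE\E$. The network of \cite{T} is
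\begin{equation}\label{eq:net}
dX^i_t=\Big(f(r_{p(i)},t,X^i_t)+\sum_{j}w_j\,b\big(r_{p(i)},r_{p(j)},X^i_t,X^j_{t-\tau(r_{p(i)},r_{p(j)})}\big)\Big)dt+\sigma(r_{p(i)})\,dW^i_t,
\end{equation}
where
\[
w_j=\frac1{PN_{p(j)}},\qquad \sum_jw_j=1,\qquad \epsilon:=\sum_jw_j^2=\frac{\mathrm e(N)}P\le\frac1P .
\]
We make the following assumptions, for some constant $L$.
\begin{itemize}
\item[(H1)] $f(r,t,\cdot)$ is continuous and locally bounded uniformly in $(r,t)$. Moreover $|f(r,t,0)|\le L$ and $(x-x')\cdot(f(r,t,x)-f(r,t,x'))\le L|x-x'|^2$.
\item[(H2)] $b(r,r',\cdot,\cdot)$ is $L$-Lipschitz, $|b(r,r',0,0)|\le L$, $|\sigma|\le L$ and $0\le\tau\le\bar\tau$.
\item[(H3)] Given the locations, the $\zeta^i$ are independent with laws $m^0(r_{p(i)})$, where $m^0$ is a measurable kernel and $\sup_r\int|\zeta|_0^2\,m^0(r,d\zeta)\le L$.
\end{itemize}
Apart from the uniformity in $r$ in (H3), these are weaker than the assumptions of \cite{T}. The entropy estimates need one more assumption. We show in Section~\ref{sec:action} that neither half of it can be dropped.
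\begin{itemize}
\item[(H4)] $b(r,r',x,y)=\sigma(r)\hat b(r,r',x,y)$, where $\hat b$ satisfies the conditions on $b$ in (H2). Moreover $\sup_r\int|\zeta|_0^4\,m^0(r,d\zeta)\le L$.
\end{itemize}
The neural field equation at location $r$ is
\begin{equation}\label{eq:field}
d\bar X_t=\Big(f(r,t,\bar X_t)+\int_\Gamma\!\int_{\cC}b\big(r,r',\bar X_t,y_{t-\tau(r,r')}\big)\,m(r',dy)\,\lambda(dr')\Big)dt+\sigma(r)\,dW_t,
\end{equation}
where $m(r)$ is the law of the solution at $r$ started from $m^0(r)$. We denote by $\bar X^i$ the solution at $r_{p(i)}$ with data $(\zeta^i,W^i)$.

We will also study the general \emph{weighted network}
\begin{equation}\label{eq:wnet}
dX^i_t=f_i(t,X^i_t)\,dt+\sigma_i\Big(\sum_jb_{ij}(t,X^i,X^j)\,dt+dW^i_t\Big),
\end{equation}
with $b_{ij}:[0,T]\times\cC^2\to\R^{d'}$, under the following assumption.
\begin{itemize}
\item[(W)] The $f_i$ satisfy (H1), $|\sigma_i|\le L$, and the $\zeta^i$ are independent with $\E|\zeta^i|_0^4\le L$. There is a matrix $\xi$ with $\xi_{ij}\ge0$ and $\sum_j\xi_{ij}\le1$ such that $|b_{ij}(t,0,0)|\le L\xi_{ij}$ and
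\[
|b_{ij}(t,x,y)-b_{ij}(t,x',y')|\le L\xi_{ij}\big(|x-x'|_t+|y-y'|_t\big).
\]
\end{itemize}
As in \cite{JPS,LYZ}, its mean-field approximation is the \emph{independent projection}
\begin{equation}\label{eq:proj}
dY^i_t=f_i(t,Y^i_t)\,dt+\sigma_i\Big(\sum_j\int b_{ij}(t,Y^i,y)\,Q^j(dy)\,dt+dW^i_t\Big),\qquad Q^j=\mathrm{Law}(Y^j),
\end{equation}
started from the $\zeta^i$. Under (H1)--(H4) and for frozen locations, \eqref{eq:net} is a weighted network with $\xi_{ij}=w_j$. Then \eqref{eq:proj} is the $P$-population McKean--Vlasov system, that is, \eqref{eq:field} with $\lambda$ replaced by $P^{-1}\sum_\gamma\delta_{r_\gamma}$.

For $\theta>0$ define
\[
R_\theta=e^{\theta\xi},\qquad G_\theta=R_\theta R_\theta^\top-I,\qquad g_\theta=\big((G_\theta)_{jj}\big)_j,\qquad \beta_\theta=R_\theta\, g_\theta .
\]
Their entries are nonnegative and nondecreasing in $\theta$. Inequalities between vectors or matrices are meant entrywise. We have $I\le R_\theta$, $R_\theta\one\le e^\theta\one$ and
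\begin{equation}\label{eq:mat}
\xi R_\theta\le R_{\theta+1}-I,\qquad \xi R_\theta\le\xi R_\theta R_\theta^\top\le G_{\theta+1},\qquad \xi\xi^\top\le G_1 .
\end{equation}
The constants $C$ and $\theta\ge1$ depend only on $L,T,d,d'$. Both may increase from line to line, and we usually omit the index $\theta$. When $\xi_{ij}=w_j$ we have $\xi^2=\xi$, so that $R=I+(e^\theta-1)\xi$.

All the systems used below have the form
\begin{equation}\label{eq:adm}
dx^j_t=\big(f_j(t,x^j_t)+a_j(t,x)\big)dt+\sigma_j\,d\omega^j_t,\qquad j\in u,
\end{equation}
where the coordinates outside the set $u$ are prescribed paths, $a_j(\cdot,0)$ is bounded, and
\[
|a_j(t,x)-a_j(t,x')|\le C|x^j-x'^j|_t+C\sum_l\xi_{jl}|x^l-x'^l|_t .
\]

\begin{proposition}\label{pr:stab}
For all continuous $\omega$, initial segments and prescribed paths, \eqref{eq:adm} has a unique solution $x$, which is a measurable non-anticipative function of these data. Let $x'$ solve the same system with the same $\omega$, with other initial segments and prescribed paths, and with additional drifts $k^j$. Set $z_j=|x^j-x'^j|_0+\int_0^T|k^j_s|\,ds$ for $j\in u$, and $z_j=|x^j-x'^j|_T$ for $j\notin u$. Then for all $j$,
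\[
|x^j-x'^j|_T\le C(Rz)_j .
\]
\end{proposition}

\begin{proof}
By (H1), the equation $\dot y=f_j(t,y+\sigma_j\omega^j_t)+a_t$ has a unique global solution for each integrable $a$. Two such solutions satisfy $|y_t-y'_t|\le e^{Lt}(|y_0-y_0'|+\int_0^t|a_s-a'_s|\,ds)$. After a scalar Gronwall argument, the vector $\delta(t)=(|x^j-x'^j|_t)_j$ therefore satisfies $\delta(t)\le Cz+C\xi\int_0^t\delta(s)\,ds$. Iteration gives $\delta(T)\le Ce^{CT\xi}z$. The same estimate makes the Picard scheme converge.
\end{proof}

The usual fixed point argument on the laws, based on the same estimate, shows that \eqref{eq:field} and \eqref{eq:proj} are well posed; see \cite{T,MSSZ}. It\^o's formula gives $\E|\bar X^i|_T^2\le C$ under (H1)--(H3), $\E|\bar X^i|_T^4\le C$ if (H4) also holds, and $\E|Y^i|_T^4\le C$ under (W).

For a set $v$ of neurons in a weighted network, we compare the law of $(X^i)_{i\in v}$ with $\bigotimes_{i\in v}Q^i$. Let $H(v)$ be the relative entropy, and $\cW(v)$ the quadratic Wasserstein distance for the cost $\sum_{i\in v}|x^i-y^i|_T^2$. For \eqref{eq:net} with random locations, we compare the law of $(X^i)_{i\in v}$ given $(r_{p(i)})_{i\in v}$ with $\bigotimes_{i\in v}m(r_{p(i)})$. The $\cE$-expectations of the entropy and of the squared distance are denoted by $\bar H(v)$ and $\bar\cW(v)^2$.

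\section{Analysis of the input error}\label{sec:analysis}

We treat two frameworks together. Here $\|\cdot\|_q$ is the $L^q$ norm for the total expectation $\EE$.
\begin{itemize}
\item In framework (W), $X$ solves \eqref{eq:wnet}, $Y$ solves \eqref{eq:proj}, and
\[
h_{ij}(t,x,y)=b_{ij}(t,x,y)-\int b_{ij}(t,x,y')\,Q^j(dy').
\]
\item In framework (F), $X$ solves \eqref{eq:net} under (H1)--(H4) with random locations, $Y=\bar X$ and $\xi_{ij}=w_j$. We set $h_{ij}(t,x,y)=w_j\,h(t,r_{p(i)},x;r_{p(j)},y)$, where
\begin{equation}\label{eq:h}
h(t,r,x;r',y)=\hat b\big(r,r',x_t,y_{t-\tau(r,r')}\big)-\iint\hat b\big(r,r'',x_t,y'_{t-\tau(r,r'')}\big)\,m(r'',dy')\,\lambda(dr'').
\end{equation}
The \emph{data} of a population are its location and the pairs $(\zeta^j,W^j)$ of its neurons. Distinct populations have independent data.
\end{itemize}
The \emph{input error} of neuron $i$ is $\Delta_i(t,x)=\sum_jh_{ij}(t,x^i,x^j)$. Let $\mathsf S_i$ be the solution map of the limit equation of neuron $i$, in which the laws $Q^j$ or $m$ are regarded as given. Then
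\[
Y^i=\mathsf S_i(\zeta^i,W^i),\qquad X^i=\mathsf S_i(\zeta^i,B^i),\qquad B^i=W^i+\int_0^\cdot\Delta_i(s,X)\,ds .
\]
Fix a set $v$. Let $\cO_t$ be generated by $(\zeta^i,B^i_s)$ for $i\in v$ and $s\le t$, and in framework (F) also by $(r_{p(i)})_{i\in v}$. Put
\[
\hat\Delta_i(t)=\EE[\Delta_i(t,X)\mid\cO_t].
\]
The first lemma is classical and reduces the problem to estimating $\hat\Delta_i$.

\begin{lemma}\label{lem:filter}
There are processes $(\hat Y^i)_{i\in v}$ with the law of $(Y^i)_{i\in v}$, jointly with $(r_{p(i)})_{i\in v}$ in framework \textup{(F)}, such that $|X^i-\hat Y^i|_t\le C\int_0^t|\hat\Delta_i(s)|\,ds$. Moreover $H(v)+\cW(v)^2$, respectively $\bar H(v)+\bar\cW(v)^2$, is at most
\[
C\sum_{i\in v}\int_0^T\|\hat\Delta_i(t)\|_2^2\,dt .
\]
\end{lemma}

\begin{proof}
By the innovations theorem, the processes $\hat W^i=B^i-\int_0^\cdot\hat\Delta_i\,ds$, $i\in v$, form an $(\cO_t)$-Brownian motion. It is therefore independent of $\cO_0$. Take $\hat Y^i=\mathsf S_i(\zeta^i,\hat W^i)$ and apply Proposition~\ref{pr:stab} on $[0,t]$ to this single equation. This gives the coupling and the Wasserstein bound.

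For the entropy, recall that the law of a Brownian motion plus an adapted drift $\int_0^\cdot k_s\,ds$ has entropy at most $\frac12\EE\int_0^T|k_s|^2ds$ relative to the Wiener measure \cite[Proposition 1]{Leh}. Apply this to $(B^i)_{i\in v}$ conditionally on $\cO_0$, with $k=\hat\Delta$. The entropy can only decrease under the maps $\mathsf S_i$.
\end{proof}

We write $\mu_j(t)=\EE|X^j-\hat Y^j|_t$, where $\hat Y^j$ is the process given by the lemma for $v=\{j\}$.

For a set $S$ of neurons, the \emph{clamped network} $X^{[S]}$ is defined as follows: $X^{[S],l}=Y^l$ for $l\in S$, and the other neurons obey their network equations. Thus $X^{[\emptyset]}=X$. Set
\[
D_i=(Rs)_i\ \text{ with }\ s_j=\Big(\sum_l\xi_{jl}^2\Big)^{1/2}\ \text{ in (W)},\qquad D_i=P^{-1/2}\ \text{ in (F)}.
\]
In framework (W), the Cauchy--Schwarz inequality and \eqref{eq:mat} give
\begin{equation}\label{eq:Dbeta}
D_i^2\le e^\theta\sum_jR_{ij}s_j^2\le C\beta_i .
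\end{equation}
In framework (F), for a set $\Pi$ of populations, let $\Delta^\Pi_i(t,x)=\sum_{j:\,p(j)\in\Pi}h_{ij}(t,x^i,x^j)$.

\begin{lemma}\label{lem:size}
For all $S$, $i$ and $t$,
\[
\big\|\,|X^{[S],i}-Y^i|_T\big\|_4+\|\Delta_i(t,X^{[S]})\|_4\le CD_i .
\]
In framework \textup{(F)} we also have $\|\Delta_i^\Pi(t,X^{[S]})\|_4\le C|\Pi|^{1/2}/P$ for every $\Pi$.
\end{lemma}

\begin{proof}
In (W), each $h_{ij}(t,Y^i,Y^j)$ has $L^4$ norm at most $C\xi_{ij}$. Given $Y^i$, those with $j\ne i$ are independent and centered. The Marcinkiewicz--Zygmund inequality gives $\|\Delta_i(t,Y)\|_4\le Cs_i$.

In (F), the contribution of each population to $\Delta_i(t,Y)$ has $L^4$ norm at most $C/P$. Given the data of population $p(i)$, the other contributions are independent and centered. Hence $\|\Delta^\Pi_i(t,Y)\|_4\le C|\Pi|^{1/2}/P$, and in particular $\|\Delta_i(t,Y)\|_4\le CP^{-1/2}$.

In both cases $Y$ solves the equations of $X^{[S]}$ with the additional drifts $-\sigma_j\Delta_j(t,Y)$, $j\notin S$. Proposition~\ref{pr:stab} and Minkowski's inequality bound $X^{[S],i}-Y^i$. The bound on $\Delta_i(t,X^{[S]})$ follows from the Lipschitz property and \eqref{eq:mat}. Finally, replacing $Y$ by $X^{[S]}$ changes $\Delta^\Pi_i$ by at most $C|\Pi|P^{-3/2}\le C|\Pi|^{1/2}/P$ in $L^4$.
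\end{proof}

Clamping an observed neuron changes the law of the network only slightly, and the input error is itself small. The next lemma shows that the effect on $\hat\Delta_i$ is the \emph{product} of these two small quantities. For $S\subset v$, define $\cO^{[S]}_t$ as $\cO_t$, with $B^l$ replaced by $W^l$ for $l\in S$ and by $W^l+\int_0^\cdot\Delta_l(s,X^{[S]})\,ds$ for $l\in v\setminus S$.

\begin{lemma}\label{lem:clamp}
For $S\subset v$ and $i\in v$,
\[
\|\hat\Delta_i(t)\|_2\le C\,\big\|\EE[\Delta_i(t,X^{[S]})\mid\cO_t^{[S]}]\big\|_2+CD_i\Big(\sum_{l\in S}D_l^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a general inequality.} Let $\nu,\tilde\nu$ be probability measures, $\cO$ a sub-$\sigma$-field and $F$ a random vector. Put $\pi=(\nu+\tilde\nu)/2$ and write $d\nu=(1+\eta)\,d\pi$, $d\tilde\nu=(1-\eta)\,d\pi$. Let $\phi=E_\nu[F|\cO]$ and $\tilde\phi=E_{\tilde\nu}[F|\cO]$. We claim that
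\begin{equation}\label{eq:hell}
E_\nu|\phi|^2\le8E_{\tilde\nu}|\tilde\phi|^2+24\,\|F\|_{L^4(\pi)}^2\|\eta\|_{L^4(\pi)}^2 .
\end{equation}
With $\bar\eta=E_\pi[\eta|\cO]$, Bayes' formula gives $(1+\bar\eta)\phi=(1-\bar\eta)\tilde\phi+2E_\pi[F\eta|\cO]$. On the event $A=\{|\bar\eta|\le1/2\}$ we get
\[
E_\nu[|\phi|^21_A]\le2E_\pi[(1+\bar\eta)^2|\phi|^2]\le8E_{\tilde\nu}|\tilde\phi|^2+16E_\pi|F\eta|^2 .
\]
On its complement, $E_\nu[|\phi|^21_{A^c}]\le E_\nu[|F|^21_{A^c}]\le8E_\pi[|F|^2\bar\eta^2]$. The Cauchy--Schwarz inequality proves \eqref{eq:hell}.

\emph{Step 2: the two laws.} Work on the canonical space of the variables $(\zeta,\omega)$, together with the locations in framework (F). Let $\mathsf X$ be the solution map of the clamped network. Let $\tilde\nu$ be the law of $(\zeta,W)$, and $\nu$ the law obtained when $W^l$ is replaced by $B^l$ for $l\in S$. Then $\mathsf X$ realizes $X^{[S]}$ under $\tilde\nu$, and $X$ under $\nu$. One $\sigma$-field $\cO$ on the canonical space represents $\cO^{[S]}_t$ under $\tilde\nu$ and $\cO_t$ under $\nu$. We take $F=\Delta_i(t,\mathsf X)$, so that $\|F\|_{L^4(\pi)}\le CD_i$ by Lemma~\ref{lem:size}.

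Under $\nu$, the process $(\omega^l)_{l\in S}$ is a Brownian motion plus the drift $\alpha_s=(\Delta_l(s,\mathsf X))_{l\in S}$. This drift is non-anticipative, and $\int_0^T|\alpha_s|^2ds$ is finite at every point of the canonical space. Under these conditions the two laws are equivalent, with $\log(d\nu/d\tilde\nu)=\int\alpha\cdot d\omega-\frac12\int|\alpha|^2ds$ (\cite[Theorem 7.7]{LSh}, applied conditionally on the remaining data).

Under either law, this logarithm has the form $M_T\pm\frac12\langle M\rangle_T$, where $M$ is a continuous local martingale and $\langle M\rangle_T=\int_0^T|\alpha_s|^2ds$. Since $\eta=\tanh(\frac12\log(d\nu/d\tilde\nu))$,
\[
|\eta|\le|M_T|+\min(1,\langle M\rangle_T)\le|M_T|+\langle M\rangle_T^{1/2}.
\]
The Burkholder--Davis--Gundy inequality and Lemma~\ref{lem:size} give $\|\eta\|_{L^4(\pi)}^2\le C\sum_{l\in S}D_l^2$. We conclude by \eqref{eq:hell}.
\end{proof}

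We come to the main estimate, which concerns framework (W). Fix $i\in v$ and a deterministic path $x\in\cC$. The \emph{cavity network} $Z=Z^x$ has $Z^i=x$, while the other neurons obey their network equations. It is a function of $(\zeta^j,W^j)_{j\ne i}$. By Proposition~\ref{pr:stab},
\begin{equation}\label{eq:cav}
|Z^{x,j}-X^j|_T\le CR_{ji}\,|x-X^i|_T .
\end{equation}
What we observe of it is
\[
O=\Big(\zeta^l,\ W^l+\int_0^\cdot\Delta_l(s,Z)\,ds\Big)_{l\in v\setminus\{i\}} .
\]

\begin{proposition}\label{pr:var}
Let $F:\cC^N\to\R$ and $a\in\R_+^N$ satisfy $|F(z)-F(z')|\le\sum_ja_j|z^j-z'^j|_T$ whenever $z^i=z'^i=x$. Then, uniformly in $x$,
\[
\mathrm{Var}\big(\E[F(Z)\mid O]\big)\le C\sum_{l\in v}(RR^\top a)_l^2 .
\]
\end{proposition}

\begin{proof}
The indices $j,j'$ below range over the neurons other than $i$. We regard $F=F(Z)$ as a function of the data $(\zeta,\omega)$. It is square integrable by \eqref{eq:cav}. By Proposition~\ref{pr:stab}, with $c=CR^\top a$,
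\begin{equation}\label{eq:Flip}
\Big|F(\zeta,\omega)-F\Big(\zeta',\omega+\int_0^\cdot k\,ds\Big)\Big|\le\sum_jc_j\Big(|\zeta^j-\zeta'^j|_0+\int_0^T|k^j_s|\,ds\Big).
\end{equation}
For a bounded progressive process $k$, let $\Lambda(k)=\exp(\int_0^Tk\cdot dW-\frac12\int_0^T|k|^2ds)$.

\emph{Step 1: hiding a perturbation.} Modify the data of the neurons outside $v$ in a non-anticipative way, and let $z_j$ be the size of the modification at $j$, as in Proposition~\ref{pr:stab}. Define $Z'$ by keeping $Z'^l=Z^l$ for $l\in v$ and solving the equations outside $v$ with the modified data. For $l\in v\setminus\{i\}$ put
\[
\kappa^l_s=\Delta_l(s,Z')-\Delta_l(s,Z),\qquad \omega'^l=\omega^l-\int_0^\cdot\kappa^l_s\,ds .
\]
Then $\omega'^l+\int\Delta_l(s,Z')\,ds=\omega^l+\int\Delta_l(s,Z)\,ds$. So $Z'$ is the cavity network for the fully modified data, and \emph{the observation $O$ is unchanged}. The process $\kappa$ is progressive, and Proposition~\ref{pr:stab} with \eqref{eq:mat} gives
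\begin{equation}\label{eq:kappa}
|\kappa_s^l|\le C(Rz)_l .
\end{equation}
Fix $\theta$ so that \eqref{eq:Flip} and \eqref{eq:kappa} both hold, and set
\[
K_{jj'}=\sum_{l\in v}R_{lj}R_{lj'},\qquad V=\sum_{j,j'}c_jc_{j'}K_{jj'}\le C\sum_{l\in v}(RR^\top a)_l^2 .
\]
Note that $\sum_jK_{jj}c_j^2\le V$, and that $K_{jj}\ge1$ for $j\in v$. It suffices to bound by $CV$ the second moments of $\E[F-\Phi\mid O]$ and $\E[\Phi-\E\Phi\mid O]$, where $\Phi(\zeta)=\E[F\mid\zeta]$.

\emph{Step 2: the noise.} By martingale representation, $F-\Phi=\sum_j\int_0^T\psi^j\cdot dW^j$. We claim that $|\psi^j|\le c_j$ almost everywhere. Let $k$ act on the $j$th noise only, with $k^j=1_A1_{(s,t]}\,e$, where $e$ is a unit vector and $A$ is determined by the data up to time $s$. The Cameron--Martin formula gives $\E[F\Lambda(\varepsilon k)]=\E F(\zeta,W+\varepsilon\int k)$. Letting $\varepsilon\to0$ and using \eqref{eq:Flip}, we obtain $|\E\int\psi^j\cdot k^j|\le c_j\,\E\int|k^j|$. This proves the claim, and we choose a version of $\psi$ that satisfies the bound everywhere.

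The terms with $j\in v$ have total second moment at most $T\sum_{j\in v}c_j^2\le TV$. For the others, apply Step~1 to the modification $\omega^j\mapsto\omega^j-\varepsilon\int\psi^jds$, $j\notin v$. The full modification is $\omega\mapsto\omega-\int k_\varepsilon\,ds$. Here $k_\varepsilon^j=\varepsilon\psi^j$ for $j\notin v$, and for $l\in v\setminus\{i\}$ we have $k_\varepsilon^l=\kappa^l$ with $|\kappa^l|\le C\varepsilon\sum_jR_{lj}c_j$.

By Girsanov's theorem, under the density $\Lambda(k_\varepsilon)$ the modified data have the law of the original data. Since $O$ is unchanged, $\E[\phi(O)\Lambda(k_\varepsilon)]=\E[\phi(O)]$ for every bounded $\phi$. In other words,
\[
\E[\Lambda(k_\varepsilon)-1\mid O]=0 .
\]
For fixed $N$, we have $\Lambda(k_\varepsilon)-1=\int k_\varepsilon\cdot dW$ up to an error of order $\varepsilon^2$ in $L^2$. Dividing by $\varepsilon$ gives
\[
\Big\|\E\Big[\sum_{j\notin v}\int\psi^j\cdot dW^j\Bigm| O\Big]\Big\|_2^2\le\limsup_{\varepsilon\to0}\ \varepsilon^{-2}\sum_{l\in v\setminus\{i\}}\E\int_0^T|k^l_\varepsilon|^2ds\le CV .
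\]

\emph{Step 3: the initial data.} Let $\zeta'$ be a copy of $\zeta$ independent of everything else, and $\rho_j=|\zeta^j-\zeta'^j|_0$. Let $\Phi_j$ be the conditional expectation of $\Phi$ given the $\zeta^{j'}$ with $j'\le j$. Let $A_j$ be $\Phi_j$ minus its value when $\zeta^j$ is replaced by $\zeta'^j$. Then $|A_j|\le c_j\rho_j$ and $\Phi-\E\Phi=\sum_j\E[A_j\mid\zeta]$, so that
\[
\E[\Phi-\E\Phi\mid O]=\sum_j\E[A_j\mid O].
\]
Write $A_j=A_j'+A_j''$, where $A_j'=A_j\,1\{j\notin v,\ K_{jj}\rho_j^2\le1\}$. Both parts change sign when $\zeta^j$ and $\zeta'^j$ are exchanged, and neither depends on variables of larger index. The $A_j''$ are therefore orthogonal, and
\[
\E\Big(\sum_jA_j''\Big)^2\le\sum_jc_j^2K_{jj}\,\E[\rho_j^2+\rho_j^4]\le CV .
\]

For $j\notin v$, apply Step~1 to the replacement of $\zeta^j$ by $\zeta'^j$, which turns $\zeta$ into a vector $\zeta^{(j)}$. We get a process $\kappa_j$ with $|\kappa_j^l|\le CR_{lj}\rho_j$. Put $\Lambda_j=\Lambda(\kappa_j)$. We use Girsanov's theorem conditionally on $(\zeta,\zeta')$, and then exchange $\zeta^j$ and $\zeta'^j$. For bounded $\phi$ this gives
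\[
\E[A_j'\Lambda_j\phi(O)]=\E\big[A_j'\,\phi\big(O(\zeta^{(j)},W)\big)\big]=-\E[A_j'\phi(O)] .
\]
Hence $\E[A'_j\mid O]=\frac12\E[A_j'(1-\Lambda_j)\mid O]$.

Where $A'_jA'_{j'}\ne0$, both $|\kappa_j|$ and $|\kappa_{j'}|$ are at most $C$, so the exponential martingales $\Lambda_j(s)$ and $\Lambda_{j'}(s)$ have conditional second moments at most $C$. On this event the It\^o isometry gives
\[
\big|\E[(\Lambda_j-1)(\Lambda_{j'}-1)\mid\zeta,\zeta']\big|=\Big|\E\Big[\int_0^T\Lambda_j(s)\Lambda_{j'}(s)\,\kappa_j\cdot\kappa_{j'}\,ds\Bigm|\zeta,\zeta'\Big]\Big|\le CK_{jj'}\rho_j\rho_{j'} .
\]
Consequently
\[
\Big\|\sum_j\E[A'_j\mid O]\Big\|_2^2\le C\sum_{j,j'}c_jc_{j'}K_{jj'}\,\E[\rho_j^2\rho_{j'}^2]\le CV .\qedhere
\]
\end{proof}

\section{Limit in law and propagation of chaos}\label{sec:chaos}

We begin with the quantity estimated in \cite{T}. The proof is an elementary refinement of the synchronous coupling and does not need (H4).

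\begin{theorem}\label{thm:path}
Under \textup{(H1)--(H3)}, for all population sizes and every neuron $i$,
\[
\cE\,\E|X^i-\bar X^i|_T^2\le C/P .
\]
If $P(N)\to\infty$ and $i$ belongs to a fixed population, then $\E|X^i-\bar X^i|_T^2\to0$ for almost every sequence of locations.
\end{theorem}

\begin{proof}
In this proof only, define $h$ and $\Delta_i$ with $b$ in place of $\hat b$. Let $\bar h(t,r,x;r')=\int h(t,r,x;r',y)\,m(r',dy)$ and
\[
\Theta_\alpha=\int_0^T\!\!\int\Big|\frac1P\sum_{\gamma=1}^P\bar h(t,r_\alpha,x;r_\gamma)\Big|^2m(r_\alpha,dx)\,dt .
\]
Given the locations and $\bar X^i$, the terms $j\ne i$ of $\Delta_i(t,\bar X)$ are independent. They have means $w_j\bar h(t,r_{p(i)},\bar X^i;r_{p(j)})$ and variances at most $Cw_j^2$. The term $j=i$ differs from the same expression by at most $Cw_i$ in $L^2$. Hence $\E\int_0^T|\Delta_i(t,\bar X)|^2dt\le C(\epsilon+\Theta_{p(i)})$, and Proposition~\ref{pr:stab} gives
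\[
\E|X^i-\bar X^i|_T^2\le C\Big(\epsilon+\Theta_{p(i)}+\frac1P\sum_\gamma\Theta_\gamma\Big).
\]
Given $r_\alpha$, the quantity $\Theta_\alpha$ is the squared norm of an average of $P$ bounded vectors in the Hilbert space $L^2(dt\otimes m(r_\alpha))$. All of them but one are independent and centered. Therefore $\cE\,\Theta_\alpha^2\le C/P^2$. Since $\epsilon\le1/P$, the first claim follows. The $\Theta_\alpha$ depend on $N$ only through $P$, and $\sum_PP^{-2}<\infty$. The Borel--Cantelli lemma gives the second claim.
\end{proof}

We now prove the main result.

\begin{theorem}\label{thm:main}
Under \textup{(W)}, there are constants $C$ and $\theta$, depending only on $L,T,d,d'$, such that for all $N$, all $\xi$ and every set $v$ of neurons,
\[
H(v)+\cW(v)^2\le C\,\Psi_\theta(v),\qquad \Psi_\theta(v):=\sum_{i,j\in v}(G_\theta)_{ij}^2+\sum_{i\in v}(\beta_\theta)_i^2 .
\]
\end{theorem}

\begin{proof}
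Fix $i\in v$ and $t\le T$. We apply Lemma~\ref{lem:clamp} with $S=\{i\}$. Its last term is $CD_i^2\le C\beta_i$, by \eqref{eq:Dbeta}. In its first term we may replace $\cO^{[S]}_t$ by the larger $\sigma$-field $\cO^{[S]}_T$.

Condition on $(\zeta^i,W^i)$, which is independent of the other data. Then $X^{[S]}$ becomes the cavity network $Z^x$ with $x=Y^i$, and the remaining information in $\cO^{[S]}_T$ is $O$. Each coordinate of $\Delta_i(t,\cdot)$ satisfies the hypothesis of Proposition~\ref{pr:var} with $a_j=L\xi_{ij}$. For this choice, $(RR^\top a)_l=L(\xi RR^\top)_{il}$. By \eqref{eq:mat},
\[
\E\big|\E[\Delta_i(t,Z^x)\mid O]\big|^2\le C\sum_{l\in v}G_{il}^2+|\E\Delta_i(t,Z^x)|^2 .
\]

It remains to estimate the mean. We have $|h_{ii}(t,x,x)|\le C\xi_{ii}(1+|x|_T)$. For $j\ne i$ we have $\E h_{ij}(t,x,\hat Y^j)=0$, because $\hat Y^j$ has law $Q^j$. Together with \eqref{eq:cav} and $\E|X^i|_T\le C$, this gives
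\[
|\E h_{ij}(t,x,Z^{x,j})|\le C\xi_{ij}R_{ji}(1+|x|_T)+L\xi_{ij}\mu_j(t).
\]
We sum over $j$, use $(\xi R)_{ii}\le g_i\le\beta_i$ after increasing $\theta$, and integrate over $x=Y^i$. The result is
\begin{equation}\label{eq:key}
\|\hat\Delta_i(t)\|_2\le C\Big(\sum_{l\in v}G_{il}^2\Big)^{1/2}+C\beta_i+C(\xi\mu(t))_i .
\end{equation}

First take $v=\{i\}$ in \eqref{eq:key}. Since $G_{ii}\le\beta_i$, Lemma~\ref{lem:filter} yields $\mu(t)\le C\beta+C\xi\int_0^t\mu(s)\,ds$. Hence $\mu(T)\le Ce^{CT\xi}\beta$, and so $\xi\mu(T)\le C\beta$ for a larger $\theta$. Now insert this in \eqref{eq:key} for a general $v$, and apply Lemma~\ref{lem:filter}.
\end{proof}

\begin{corollary}\label{cor:quenched}
Assume \textup{(H1)--(H4)} and fix any locations. For all population sizes and every set $v$ of $k$ neurons, the distance from \eqref{eq:net} to the $P$-population McKean--Vlasov system satisfies
\[
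H(v)+\cW(v)^2\le C\min\Big\{k\epsilon,\ \ k\sum_{j\in v}w_j^2+k^2\epsilon^2\Big\},\qquad\epsilon=\frac{\mathrm e(N)}P .
\]
\end{corollary}

\begin{proof}
Here $G_{ij}=(e^\theta-1)(w_i+w_j)+(e^\theta-1)^2\epsilon$, so $\beta_i$ is of order $w_i+\epsilon$. Thus $\Psi_\theta(v)$ is of exact order $k\sum_{j\in v}w_j^2+k^2\epsilon^2$. The bound $Ck\epsilon$ follows from Lemmas~\ref{lem:filter} and~\ref{lem:size}, since $D_i=e^\theta\sqrt\epsilon$.
\end{proof}

Our last theorem compares the network with the neural field itself.

\begin{theorem}\label{thm:avg}
Under \textup{(H1)--(H4)}, for all population sizes and every set $v$ of $k$ neurons,
\[
\bar H(v)+\bar\cW(v)^2\le C\min\Big\{\frac kP,\ \frac{k^2}{P^2}\Big\}.
\]
\end{theorem}

\begin{proof}
We work in framework (F). The bound $Ck/P$ follows from Lemmas~\ref{lem:filter} and~\ref{lem:size}.

Let $\Pi=p(v)$, so that $|\Pi|\le k$, and let $\mathcal G$ be generated by the data of the populations in $\Pi$. Lemma~\ref{lem:clamp} with $S=v$, together with $\cO_t^{[v]}\subset\mathcal G$, gives for $i\in v$
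\[
\|\hat\Delta_i(t)\|_2\le C\big\|\EE[\Delta_i(t,X^{[v]})\mid\mathcal G]\big\|_2+C\sqrt k/P .
\]
For the neurons $j$ with $p(j)\notin\Pi$, define a reduced network by
\[
Z^j=\mathsf S_j\Big(\zeta^j,\ W^j+\int_0^\cdot\sum_{l:\,p(l)\notin\Pi}h_{jl}(s,Z^j,Z^l)\,ds\Big).
\]
This network and its locations are independent of $\mathcal G$. For $S=\emptyset$ and for $S=v$, the corresponding coordinates of $X^{[S]}$ solve the same equations with the additional drifts $\sigma(r_{p(j)})\Delta^\Pi_j(s,X^{[S]})$. By Proposition~\ref{pr:stab} and Lemma~\ref{lem:size},
\begin{equation}\label{eq:red}
\big\|\,|X^j-Z^j|_T\big\|_2+\big\|\,|X^{[v],j}-Z^j|_T\big\|_2\le C\sqrt k/P .
\end{equation}
Recall that $X^{[v],i}=Y^i$. By \eqref{eq:red} and the bound on $\Delta^\Pi_i$ in Lemma~\ref{lem:size},
\[
\Big\|\Delta_i(t,X^{[v]})-\sum_{j:\,p(j)\notin\Pi}w_j\,h(t,r_{p(i)},Y^i;r_{p(j)},Z^j)\Big\|_2\le C\sqrt k/P .
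\]
By independence, conditioning this sum on $\mathcal G$ amounts to freezing $(r_{p(i)},Y^i)=(r,x)$ and taking the expectation. The pair $(r_{p(j)},\hat Y^j)$ has law $\lambda(dr')\,m(r',dy)$, under which $h(t,r,x;\cdot,\cdot)$ is centered. Hence, for every $(r,x)$,
\[
|\EE h(t,r,x;r_{p(j)},Z^j)|\le L\,\EE|Z^j-X^j|_T+L\mu_j(t)\le C\sqrt k/P+L\mu_j(t).
\]
We have shown that
\[
\|\hat\Delta_i(t)\|_2\le C\sqrt k/P+C\max_j\mu_j(t).
\]
For $k=1$, Lemma~\ref{lem:filter} and Gronwall's lemma give $\max_j\mu_j(T)\le C/P$. Thus $\|\hat\Delta_i(t)\|_2\le C\sqrt k/P$ for every $v$, and Lemma~\ref{lem:filter} concludes the proof.
\end{proof}

\begin{impremark}
None of these results assumes $\mathrm e(N)\to0$, and there is no trade-off between the number of populations and their sizes. The mean square speed $N^{-1/2}$ of \cite{T} is the right one when $P$ is of order $\sqrt N$, but that choice of $P$ is not optimal. Taking $P=N$ gives the speed $1/N$. Equal populations of about $\log N$ neurons give $(\log N)/N$ and still satisfy $\mathrm e(N)\to0$. In law, the squared distance for a fixed number of neurons improves further, to $P^{-2}$. For equal populations, Corollary~\ref{cor:quenched} gives the rate $k^2/N^2$ of \cite{L}, with a constant independent of $P$.
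\end{impremark}

\section{The estimates in action}\label{sec:action}

We first show that the rates are optimal. Let $\varphi(u)=u-\log(1+u)$, which is at least $c\min(|u|,u^2)$ for $u>-1$. Gaussian laws maximize the differential entropy for a given covariance. Hence a law on $\R^k$ with mean $y$ and covariance $I+A$ has entropy at least
\begin{equation}\label{eq:gauss}
\tfrac12|y-y_0|^2+\tfrac12\operatorname{Tr}\varphi(A)\ \ge\ \tfrac12|y-y_0|^2+c\,\frac{\|A\|_{\HS}^2}{\max(1,\|A\|_{\mathrm{op}})}
\end{equation}
relative to $\mathcal N(y_0,I)$. The first part of the next proof is the linear example used in \cite{L,LYZ}. The second part produces the bias $\beta$.

\begin{proposition}\label{pr:lower}
Let $T=1$ and $\theta>0$. There are a Lipschitz map $b:\R^2\to\R^2$ and a constant $c>0$ with the following property. For all $N$, $\xi$ and $v$, the network with $f_i=0$, $\sigma_i=I$, $\zeta^i=0$ and $b_{ij}(t,x,y)=\xi_{ij}b(y_t)$ satisfies
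\[
H(v)\ge c\min\big\{\Psi_\theta(v),\Psi_\theta(v)^{1/2}\big\}.
\]
If the column sums of $\xi$ are bounded, then $H(v)\ge c\,\Psi_\theta(v)$, with $c$ depending also on that bound. Both inequalities already hold for the marginals at time $1$.
\end{proposition}

\begin{proof}
Let $a=4\theta$ and $b(y^1,y^2)=a\,(y^1,\ y^2+|y^1|)$, and write $X^i=(U^i,V^i)$. In the independent projection, the first coordinates are Brownian motions and the second ones are Brownian motions with deterministic drifts.

The process $U$ is centered Gaussian, with covariance $tI+\int_0^tG_{as}\,ds$ at time $t$. Let $A$ be the $v\times v$ block of $\int_0^1G_{as}\,ds$. Since $\int_0^1G_{as}\,ds\ge\frac12G_\theta$, we have $\|A\|_{\HS}^2\ge\frac14\sum_{i,j\in v}(G_\theta)_{ij}^2$. By \eqref{eq:gauss}, $H(v)\ge c\min(\|A\|_{\HS}^2,\|A\|_{\HS})$. If the column sums are bounded, so are $\|\xi\|_{\mathrm{op}}$ and $\|A\|_{\mathrm{op}}$, and then $H(v)\ge c\|A\|^2_{\HS}$.

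Let $y(t)$ be the difference between $\E V_t$ and the corresponding mean in the independent projection. Then $y'=a\xi(y+q)$ and $y(0)=0$, where
\[
q_j(t)=\sqrt{2/\pi}\,\Big[\Big(t+\int_0^t(g_{as})_j\,ds\Big)^{1/2}-t^{1/2}\Big]\ge0 .
\]
Since $(g_{as})_j\le e^{2a}$, we have $q(t)\ge c\,g_\theta$ for $t\in[1/2,1]$. Therefore
\[
y(1)\ge c\int_{1/2}^1a\xi\,e^{a(1-t)\xi}\,dt\ g_\theta\ \ge\ c\,(R_\theta-I)g_\theta=c\,(\beta_\theta-g_\theta).
\]
By \eqref{eq:gauss}, $H(v)\ge c\sum_{i\in v}(\beta_\theta-g_\theta)_i^2$. To combine the two lower bounds, note that $\Psi_\theta(v)\le3\sum_{i,j\in v}(G_\theta)_{ij}^2+2\sum_{i\in v}(\beta_\theta-g_\theta)_i^2$.
\end{proof}

For $\xi_{ij}=w_j$ this network is of the form \eqref{eq:net}. In that case the order of $\Psi_\theta(v)$ does not depend on $\theta$, and $\Psi_\theta(v)^{1/2}\ge ck\epsilon$. So \emph{the entropy bound of Corollary~\ref{cor:quenched} is attained, up to a constant, for all population sizes and all sets $v$}. The next example does the same for Theorems~\ref{thm:path} and~\ref{thm:avg}.

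\begin{example}
Suppose that $\lambda$ is not a Dirac mass, and let $J$ be bounded with $\int J\,d\lambda=0$ and $\int J^2d\lambda=1$. Put $\bar J=P^{-1}\sum_\gamma J(r_\gamma)$.

(i) Take $d=1$, $f=0$, $\sigma=1$, $\zeta^i=0$ and $b=J(r')$. Then $X^i_t=W^i_t+t\bar J$ and $\bar X^i=W^i$, so $\cE\,\E|X^i-\bar X^i|_T^2=T^2/P$. The variable $(kT)^{-1/2}\sum_{i\in v}X^i_T$ has variance $1+kT/P$, and it is standard normal under the limit law. Hence
\[
\bar H(v)\ge\tfrac12\varphi(kT/P)\ge c\min(k/P,\,k^2/P^2).
\]
Given \emph{all} the locations, the entropy relative to the neural field is $kT\bar J^2/2$, whose mean is $kT/(2P)$. The averaging in Theorem~\ref{thm:avg} is therefore needed.

(ii) Take the same model with $\sigma=0$. Then $\bar H(v)=\infty$ and $\bar\cW(v)^2=kT^2/P$. Without the first half of (H4), Theorem~\ref{thm:path} cannot be improved even in law.

(iii) Take $d=2$, $f=0$, $\sigma=(0,1)^\top$ and $\hat b=J(r')x^1$. Let the initial segments be constant and equal to $(\chi_i,0)$, with i.i.d.\ square integrable $\chi_i$. Conditioning on $\chi_i$ gives $\bar H(\{i\})\ge\frac12\E\varphi(T\chi_i^2/P)$. If $\E\chi_i^4=\infty$, Fatou's lemma shows that $P^2\bar H(\{i\})\to\infty$. So the fourth moment in (H4) is needed for Theorem~\ref{thm:avg}.
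\end{example}

We now compare Theorem~\ref{thm:main} with \cite{LYZ}, in their setting of a matrix with zero diagonal. Let $\delta=\max_{i,j}\xi_{ij}$.

\begin{corollary}\label{cor:graphs}
Assume \textup{(W)}, $\xi_{ii}=0$, and that the column sums of $\xi$ are at most $1$. Then for every $v$ and every $k$,
\begin{align}
H(v)&\le C\Big(\sum_{i,j\in v}\xi_{ij}^2+\delta\sum_{i,j\in v}(\xi^\top\xi+\xi\xi^\top)_{ij}+\delta^2|v|\Big),\label{eq:set}\\
\binom Nk^{-1}\sum_{|v|=k}H(v)&\le C\Big(\frac{k^2}{N^2}\sum_{i,j}\xi_{ij}^2+\frac kN\sum_i\Big(\sum_j(\xi_{ij}^2+\xi_{ji}^2)\Big)^2\Big).\label{eq:avg}
\end{align}
\end{corollary}

\begin{proof}
We have $\|\xi\|_{\mathrm{op}}\le1$ and $G=\sum_{a+b\ge1}\frac{\theta^{a+b}}{a!\,b!}\,\xi^a(\xi^\top)^b$. Each matrix $M=\xi^a(\xi^\top)^b$ in this sum has entries at most $\delta$, and $\|M\|_{\HS}\le\|\xi\|_{\HS}$. When $a+b\ge2$, it also satisfies $y^\top My\le|\xi y|^2+|\xi^\top y|^2$ for every vector $y$.

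Taking $y=\one_v$ and using $\beta_i\le C\delta$ gives \eqref{eq:set}. Taking for $y$ a basis vector gives $g_i\le C\sum_j(\xi_{ij}^2+\xi_{ji}^2)$. Moreover $\|G\|_{\HS}\le C\|\xi\|_{\HS}$ and $\sum_i\beta_i^2\le C\sum_ig_i^2$. Averaging $\Psi_\theta(v)$ over $v$ gives \eqref{eq:avg}.
\end{proof}

The corresponding setwise and average bounds of \cite{LYZ} have the additional factor $1+\delta k$. Take an $n$-regular graph, with weight $1/n$ on each edge. Their average bound tends to zero when $k=o(\min\{(Nn^2)^{1/3},n^{3/2}\})$. The bound \eqref{eq:avg} tends to zero when
\[
k=o\big(\min\{(Nn)^{1/2},n^2\}\big),
\]
and Proposition~\ref{pr:lower} shows that this range cannot be enlarged.

\begin{remark}
Under a bound on the column sums, it is proved in \cite{LYZ} that the average in \eqref{eq:avg} is at most $C(1+\delta k)\,k^2N^{-1}\sum_i\max_j\xi_{ij}^2$. The introduction of the arXiv version of that paper suggests that the condition on the columns is unnecessary. The bias term shows that it cannot be dropped.

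Take an even number $n\approx N^{1/3}$ of neurons and match them in pairs, with weight $1$ in both directions. Let every other neuron receive weight $1/n$ from each of these $n$ neurons. For $\theta=1$, the matched neurons have $g_j\ge1$, so $\beta_i\ge1$ for every $i$. Proposition~\ref{pr:lower} gives $H(\{i\})\ge c$ for every $i$. Yet $N^{-1}\sum_i\max_j\xi_{ij}^2\le n/N+n^{-2}\to0$.
\end{remark}

\section{Discussion}\label{sec:disc}

The finite-size error in a neural field has two sources. Sampling the cortex at $P$ random points produces an error of order $1/P$ in mean square. This error is common to the whole network and nearly centered, so after averaging it affects the law of a few neurons only at second order. The randomness of individual neurons is measured by $\epsilon=\mathrm e(N)/P$ and by the weights of the neurons one records. A single small population therefore need not limit the accuracy of the mean-field description of the others.

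In a general network, two neurons are correlated through their common ancestors in the connectivity graph, and $G$ counts these ancestors. A neuron may also average over many weak synapses and still remain far from its mean-field law, because the neurons that feed it are themselves biased. This is what $\beta$ measures.

Several questions remain open. Our proof uses Lipschitz interactions, additive noise, independent initial data and a finite horizon. The results of \cite{LYZ} also cover bounded measurable interactions, correlated initial data and, under a logarithmic Sobolev inequality, all times. We do not know whether Theorem~\ref{thm:main} extends to those settings. Finally, when the column sums are unbounded and $\Psi_\theta(v)$ is large, we have determined the order of the entropy for neural fields, but not for every matrix.

\appendix
\section{Neuron models}

In the firing-rate model, $d=1$, $f(r,t,x)=-x/\vartheta(r)+I(r,t)$ and $b=J(r,r')S(y)$ for a Lipschitz sigmoid $S$. Suppose that $I$, $J$, $1/\vartheta$, $\sigma$ and $1/\sigma$ are bounded. Then the conditions on the coefficients in (H1), (H2) and (H4) hold.

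In the FitzHugh--Nagumo model with electrical synapses, the state $x=(x^1,x^2)$ consists of a voltage and a recovery variable. The coefficients are
\[
f=\big(x^1-(x^1)^3-x^2+I(r,t),\ a_1x^1-a_2x^2\big),\qquad b=J(r,r')\,(y^1-x^1,\ 0),
\]
with bounded $I$ and $J$. The drift is not Lipschitz, but it satisfies (H1). Noise in the voltage alone, with amplitude bounded above and below, is enough for the first half of (H4), because the synaptic current enters only the voltage equation. All the results above therefore apply to both models, for initial segments with four moments.

\end{document}
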